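\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Het}{H^2_{\mathrm{\acute et}}}

\begin{document}

\title[Wild Symplectic Groups in Characteristic Seven]
{Wild Symplectic Groups of K3 Surfaces in Characteristic Seven:
A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Wang--Zheng classification of finite
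symplectic groups of order divisible by $7$ on K3 surfaces in
characteristic seven.  The case of Artin invariant one is quoted from
Ohashi--Sch\"utt, as in the original.  All other cases are treated
without the Leech lattice, the H\"ohn--Mason tables, or machine
computation.
\end{abstract}
\maketitle

\section{Introduction}

Mukai's theorem on finite symplectic groups of complex K3 surfaces
\cite{Muk88} was extended to tame actions in positive characteristic by
Dolgachev--Keum \cite{DK09} and Ohashi--Sch\"utt \cite{OS24}.  Wild
actions have been determined in characteristic $11$ by Dolgachev--Keum
\cite{DK09J}, in characteristic $7$ by Wang--Zheng \cite{WZ26}, and in
characteristic $5$ by Nukui \cite{Nuk26}.

This note simplifies the proof in characteristic $7$.  All surfaces are
over an algebraically closed field $k$ of that characteristic.  A finite
group, or an element of finite order, is \emph{tame} if its order is
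prime to $7$, and \emph{wild} otherwise.  The group of symplectic
automorphisms of $X$ is denoted by $\Aut^s(X)$.  We write $F_{21}$ for
the Frobenius group of order $21$, $D_{14}$ for the dihedral group of
order $14$, $Q_{16}$ for the generalized quaternion group of order $16$,
and $L_n(q)$ for $\operatorname{PSL}_n(\BF_q)$.

The result to be proved is \cite[Theorem 1.1]{WZ26}.

\begin{theorem}[Wang--Zheng]
\label{thm:main}
If $G$ is a finite wild subgroup of $\Aut^s(X)$ for a K3 surface $X$,
then the pair $(X,G)$ falls under exactly one of four cases.
\begin{enumerate}
\item $X$ has height $6$, and $G$ is $C_7$ or $C_{14}$.
\item $X$ is supersingular with Artin invariant $1$, and $G$ is a wild
subgroup of $M_{21}.2_2$ or of $2^4{:}\fA_7$
\cite[Theorem 1.2 and Corollary 1.3]{OS24}.
\item $X$ is supersingular with Artin invariant $2$, and $G$ is
$\Gamma$ or $C_2\times\Gamma$, where $\Gamma$ is $C_7$, $F_{21}$ or
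$L_2(7)$.
\item $X$ is supersingular with Artin invariant $3$, and $G$ is $C_7$ or
$F_{21}$.
\end{enumerate}
Each group is realized in each case in which it is listed, and both
groups in \textup{(1)} act on the elliptic K3 surface
$y^2=x^3+x^2+(t^7-t)x$.  A supersingular K3 surface with Artin invariant
at least $4$ has no wild automorphism.
\end{theorem}

Case (2) is a theorem of Ohashi--Sch\"utt, whose proof uses the Leech
lattice.  We quote it, as \cite{WZ26} does, and it plays no part in the
other cases.  For those cases, \cite{WZ26} embeds coinvariant lattices
into the Leech lattice and reads the groups and discriminant forms from
the tables of H\"ohn--Mason \cite{HM16}.  It also lifts involutions to
characteristic zero, and finds the height of the example by a computer
calculation of quasi-$F$-splittings.

Our proof rests on one observation: except in Artin invariant one, a
normal tame subgroup of $G$ fixes so much cohomology that its order is
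at most $2$.  In finite height this comes from the slope decomposition
and finishes the classification at once.  In the supersingular case it
comes from a sphere-packing bound and linear algebra modulo $7$, and
what remains is a check of five small simple groups.  The height of the
example follows from two point counts over $\BF_7$.  A single explicit
surface realizes all groups in (3) and (4), through two sublattices of
its N\'eron--Severi lattice.

Several steps are borrowed.  Character averaging is the method of
\cite{Muk88,DK09}.  From \cite{WZ26} we keep the deduction of height $6$
from the rationality of the quotient, the bounds on Sylow $7$-subgroups,
the upper bound for the discriminant in Theorem \ref{thm:seven}, and the
count $2\sigma\leq3+4$, which Proposition \ref{prop:normal} refines.
The lower bounds for the invariants of a tame group appear in
\cite[Propositions 1.2 and 1.3]{WZ24}.  All of these are proved again
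below.  Our two elliptic surfaces go back to \cite[Examples 5.8]{DK01},
and existence in case (3) was first obtained in
\cite[Remark 9.2]{OS24}.  Packing bounds have been applied to the
Frobenius coinvariant lattices of K3 surfaces by Auel--Shaikh
\cite{AS26}.

\section{Tame Characters and Supersingular K3 Lattices}

Fix a prime $l\neq7$.  The group $\Aut(X)$ acts faithfully on
$\Het(X,\BQ_l)$, with the same characteristic polynomials as on
crystalline cohomology \cite[Theorem 1.4 and Proposition 2.1]{Keu16}.
Let $\chi$ be the character of this action, and for a finite group
$H\leq\Aut(X)$ put $r(H)=\dim\Het(X,\BQ_l)^H$.  By
\cite[Theorem 3.3 and Proposition 4.1]{DK09}, a tame symplectic
automorphism $x$ has one of the following orders and traces:
\begin{equation}
\label{eq:traces}
\begin{array}{c|ccccccc}
\operatorname{ord}(x)&1&2&3&4&5&6&8\\\hline
\chi(x)&22&6&4&2&2&0&0.
\end{array}
\end{equation}

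\begin{lemma}
\label{lem:tame}
Let $H\leq\Aut^s(X)$ be finite and tame.  If $r(H)\geq13$, then
$\abs H\leq2$, and if $r(H)\geq15$, then $H=1$.  For $H\cong\fS_4$,
$\fA_6$, $Q_{16}$, one has $r(H)=5$, $3$, $3$, respectively.
\end{lemma}

\begin{proof}
The number $r(H)$ is the mean of $\chi$ over $H$.  Hence
$r(H)\leq6+16/\abs H$, which gives the first assertion.  The three means
are
\[
\tfrac{22+9\cdot6+8\cdot4+6\cdot2}{24},\qquad
\tfrac{22+45\cdot6+80\cdot4+90\cdot2+144\cdot2}{360},\qquad
\tfrac{22+6+10\cdot2+4\cdot0}{16}.\qedhere
\]
\end{proof}

For a nondegenerate lattice $L$ over $\BZ$ or $\BZ_7$, put
$A_L=L^\vee/L$.  Over $\BZ_7$, let $\ell(L)$ be the least number of
generators of $A_L$.  It equals the dimension of the radical of the
bilinear form on $L/7L$.

\begin{lemma}
\label{lem:length}
If $L'$ is a nondegenerate primitive sublattice of corank $c$ in a
$\BZ_7$-lattice $L$, then $\abs{\ell(L)-\ell(L')}\leq c$.
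\end{lemma}

\begin{proof}
The subspace $L'/7L'$ of $L/7L$ has codimension $c$.  A vector in the
radical of either space lies in the radical of the other as soon as it
satisfies $c$ linear conditions.
\end{proof}

Blichfeldt \cite{Bli14} showed that a positive-definite lattice of rank
$n$ and determinant $d$ contains a nonzero vector of norm at most
$\frac2\pi\,\Gamma(2+\frac n2)^{2/n}d^{1/n}$.  Apply this to an even
definite lattice $S$ of rank $6m$ that is \emph{rootless}, that is, has
no vector of norm $\pm2$.  Its minimum is at least $4$, so
\begin{equation}
\label{eq:packing}
\sqrt{\abs{A_S}}\ \geq\ \frac{(2\pi)^{3m}}{(3m+1)!}\ >\
\frac{6^{3m}}{(3m+1)!}.
\end{equation}

A K3 surface either has finite height $h\leq10$ or is supersingular,
meaning that its Picard number is $22$ \cite{Art74,Cha13}.  In the
second case $N=\NS(X)$ is even of signature $(1,21)$, and
$A_N\cong(\BZ/7\BZ)^{2\sigma}$, where $\sigma$ is the Artin invariant.
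Symplectic automorphisms act trivially on $A_N$
\cite[Theorem 3.1]{OS24}.  A finite group $G\leq\Aut(X)$ fixes an ample
class, so its coinvariant lattice $S_G(N)=(N^G)^\perp$ is
negative-definite and rootless, by the Hodge index theorem and
Riemann--Roch.

We need the following converse.  It combines the uniqueness of
supersingular K3 lattices \cite[\S1]{RS81} with Ogus's Torelli theorem
\cite{Ogu83}, in the form given in \cite[Theorem 3.2]{OS24}.

\begin{theorem}
\label{thm:torelli}
Let $N$ be an even lattice of signature $(1,21)$ with
$A_N\cong(\BZ/7\BZ)^{2\sigma}$, where $1\leq\sigma\leq10$.  Let $G$ be a
finite group of isometries of $N$ that acts trivially on $A_N$, with
$S_G(N)$ negative-definite and rootless.  Then $G$ acts faithfully and
symplectically on a supersingular K3 surface with Artin invariant
$\sigma$.
\end{theorem}

\section{Wild Groups in Finite Height}

We use one geometric fact about an automorphism $g$ of order $7$.  The
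quotient $X/\langle g\rangle$ is rational
\cite[Proposition 8.1]{Keu16}, and consequently
\cite[Proposition 2.2(4)]{Keu16}
\begin{equation}
\label{eq:keum}
r(\langle g\rangle)=\rk\NS(X)^g.
\end{equation}

\begin{proposition}
\label{prop:finite}
If $X$ has finite height $h$ and $G\leq\Aut^s(X)$ is finite and wild,
then $h=6$ and $G\cong C_7$ or $C_{14}$.
\end{proposition}

\begin{proof}
Put $W=W(k)$, and let $M=H^2(X,W\mathcal O_X)$ be the Dieudonn\'e module
of the formal Brauer group.  It is free of rank $h$ over $W$, and the
Verschiebung $V$ satisfies $\bigcap_nV^nM=0$ and
$M/VM=H^2(X,\mathcal O_X)$.  The space $D=M[1/7]$ is the part of
$H^2_{\mathrm{cris}}(X/W)[1/7]$ of slope $<1$; see \cite{AM77} and
\cite[II.7.2]{Ill79}.  Let $K$ be the kernel of the action of $G$ on
$D$.

Every tame element $x\in G$ lies in $K$ (compare \cite{Jan17}).  Indeed,
$x$ acts trivially on $M/VM$ by Serre duality.  If $e$ is the average of
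the powers of $x$, it follows that $(1-e)M\subset VM$.  Since $1-e$ is
an idempotent commuting with $V$, we get $(1-e)M\subset V(1-e)M$, and so
$(1-e)M=0$.

If $g\in G$ has order $7$, then \eqref{eq:keum} shows that the
$g$-invariant part of $H^2_{\mathrm{cris}}(X/W)[1/7]$ is spanned by
divisor classes.  These have slope $1$, so $D^g=0$.  Therefore $K$ is
tame, and $G/K$ is isomorphic to a Sylow $7$-subgroup $P$ of $G$.

Let $x\in P$ have order $7^n>1$.  By the preceding paragraph, all its
eigenvalues on $D$ are primitive $7^n$-th roots of unity.  The
cyclotomic polynomial $\Phi_{7^n}$ is irreducible over $W[1/7]$, so
$6\cdot7^{n-1}$ divides $h\leq10$.  Thus $h=6$, $n=1$, and $x$ has trace
$-1$ on $D$.  As $D^P=0$, the traces over $P$ sum to zero, which gives
$\abs P=7$.

Finally, $K$ acts trivially on $D$, on the part of slope $>1$, which is
dual to $D$, and on an ample class.  Hence $r(K)\geq6+6+1$, and
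$\abs K\leq2$ by Lemma \ref{lem:tame}.  So $K$ is central with quotient
$C_7$, and $G$ is cyclic of order $7$ or $14$.
\end{proof}

For $a\in\{0,1\}$, let $X_a$ be the minimal elliptic surface, defined
over $\BF_7$, with Weierstrass equation
\[
y^2=x^3+as^4x^2+ux,\qquad u=t^7s-ts^7.
\]
We put $s=1$ away from $t=\infty$.  The discriminant
$16u^2(a^2s^8-4u)$ has degree $24$ and zeros of order at most $3$, so
the equation is minimal and $X_a$ is a K3 surface.  The fibre at
$t=\infty$ has type $III$.  The fibres at $t\in\BF_7$ have type $III$
for $a=0$ and type $I_2$ for $a=1$.

Let $g$ be the automorphism $t\mapsto t+1$, and let $\tau$ be
translation by the $2$-torsion section $(0,0)$.  They commute and
preserve $dt\wedge dx/y$, so $C_{14}\leq\Aut^s(X_a)$.

\begin{lemma}
\label{lem:height}
The surface $X_1$ has height $6$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:finite}, it is enough to show that $X_1$ is not
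supersingular.  We may take $k=\overline{\BF}_7$.  Let $\phi$ be the
Frobenius endomorphism of $X_1$ relative to $\BF_7$.  Then $g\phi$ is
the Frobenius endomorphism of a twist of $X_1$, so the Lefschetz formula
counts the fixed points of both maps.

Suppose that $X_1$ is supersingular.  On $\NS(X_1)$ we have $\phi^*=7B$,
where $B$ is an integral matrix commuting with $C=g^*$.  Thus
\[
\#\Fix(\phi)=50+7\tr B,\qquad \#\Fix(g\phi)=50+7\tr(BC).
\]
Every integral matrix has the same trace modulo $7$ as its seventh
power, and $(BC)^7=B^7$.  Hence the two counts are congruent modulo
$49$.

Now we count.  Both maps preserve each component of the fibre at
infinity, and so have $8+8-1=15$ fixed points on it.  The other fixed
points of $\phi$ lie over $t\in\BF_7$.  There the Weierstrass fibre
$y^2=x^2(x+1)$ has a split node, so each of these seven $I_2$ fibres
contributes $14$.  The other fixed points of $g\phi$ lie over the seven
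roots of $t^7-t=-1$.  Over each root they are the $\BF_7$-points of the
elliptic curve $y^2=x^3+x^2-x$, namely the origin, $(0,0)$ and
$(\pm1,\pm1)$.  The two counts therefore differ by $7(14-6)=56$, which
is not divisible by $49$.
\end{proof}

\section{Wild Groups on Supersingular K3 Surfaces}

In the first two subsections $X$ is supersingular with Artin invariant
$\sigma$, and $N=\NS(X)$.  Then $\chi$ is the character of $N$, and
$r(H)=\rk N^H$.  An automorphism of order $7$ is automatically
symplectic, because $k^\times$ has no $7$-torsion.

\subsection{Automorphisms of order seven}

\begin{theorem}
\label{thm:seven}
\leavevmode
\begin{enumerate}
\item If $g\in\Aut(X)$ has order $7$, then $S=S_{\langle g\rangle}(N)$
has rank $18$, and $(1-g)S^\vee=S$.
\item The order of a finite group $G\leq\Aut^s(X)$ divides
$2^7\cdot3^2\cdot5\cdot7$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) On $S$, the characteristic polynomial of $g$ is $\Phi_7^m$ with
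$1\leq m\leq3$.  Since $S$ is primitive, each $x\in S^\vee$ is the
orthogonal projection of some $y\in N^\vee$.  As $g$ is trivial on
$A_N$, the vector $(1-g)x=(1-g)y$ lies in $N$, hence in $S$.  Thus
\[
(1-g)S^\vee\subset S\subset S^\vee,
\]
and $d=\abs{A_S}$ divides $[S^\vee:(1-g)S^\vee]=\Phi_7(1)^m=7^m$.

For $m=1,2,3$, the right side of \eqref{eq:packing} equals $9$,
$324/35$, $486/175$.  The first two numbers exceed $7$ and the third
exceeds $\sqrt7$.  So $m=3$, and $d=7^2$ or $7^3$.  The alternating form
$x\cdot(g-g^{-1})y$ on $S$ has determinant $7^3d$, which must be a
square.  Hence $d=7^3$, and $(1-g)S^\vee=S$.

(2) We use a classical device of Blichfeldt.  Let $Q$ be a Sylow
$q$-subgroup of $G$, and let $f\in\BZ[T]$ vanish on the values of $\chi$
on $Q\setminus\{1\}$.  The mean of the virtual character $f(\chi)$ over
$Q$ is an integer, so $\abs Q$ divides $f(22)$.  By \eqref{eq:traces},
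only $q=2,3,5,7$ occur.  Elements of order $7$ have trace $4-3=1$ by
(1), and there are none of order $49$, because $\deg\Phi_{49}>22$.  We
may therefore take $f=T(T-2)(T-6)$, $T-4$, $T-2$, $T-1$, respectively.
The values $f(22)$ are $2^7\cdot55$, $18$, $20$, $21$.
\end{proof}

\subsection{Wild groups}

The next proposition is the main step.

\begin{proposition}
\label{prop:normal}
Let $H\leq\Aut^s(X)$ be finite and tame.
\begin{enumerate}
\item One has $r(H)\geq2\sigma$.
\item Suppose that an automorphism $g$ of order $7$ normalizes $H$.
Then $\sigma\leq3$.  Moreover, $\abs H\leq2$ if $\sigma=2$, and $H=1$ if
$\sigma=3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Averaging over $H$ is a self-adjoint idempotent $e$ on
$N\otimes\BZ_7$.  Its image $M$ and kernel $E$ give an orthogonal
decomposition $N\otimes\BZ_7=M\oplus E$.  Now $e$ is the identity on
$A_N=A_M\oplus A_E$ and is zero on $A_E$.  Hence
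\[
\ell(E)=0,\qquad 2\sigma=\ell(M)\leq\rk M=r(H).
\]

(2) The automorphism $g$ commutes with $e$.  Let $(T-1)^a\Phi_7(T)^b$ be
its characteristic polynomial on $E$.  By Theorem \ref{thm:seven}, the
one on $M$ is $(T-1)^{4-a}\Phi_7(T)^{3-b}$.  The lattice
$S\otimes\BZ_7=\ker\Phi_7(g)$ splits as $S_M\oplus S_E$, where $S_M$ is
primitive of corank $4-a$ in $M$, and $S_E$ is primitive of corank $a$
in $E$.

The equality $(1-g)S^\vee=S$ passes to both summands.  Thus
$A_{S_E}=S_E^\vee/(1-g)S_E^\vee$ has order $7^b$ and is killed by
$\Phi_7(1)=7$.  This gives $\ell(S_E)=b$, and in the same way
$\ell(S_M)=3-b$.  Lemma \ref{lem:length}, applied to $S_E\subset E$ and
to $S_M\subset M$, yields
\[
b\leq a,\qquad 2\sigma\leq(3-b)+(4-a).
\]
In particular, $\sigma\leq3$.  If $\sigma=2$, then $a+b\leq3$ and
$b\leq1$, so $r(H)=22-a-6b\geq14$.  If $\sigma=3$, then $a+b\leq1$ and
$b=0$, so $r(H)\geq21$.  Now apply Lemma \ref{lem:tame}.
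\end{proof}

We shall use some standard facts on small groups \cite{Atlas}.  The
nonabelian simple groups whose order divides $2^7\cdot3^2\cdot5\cdot7$
and is a multiple of $7$ are
\begin{equation}
\label{eq:simple}
L_2(7),\quad L_2(8),\quad \fA_7,\quad \fA_8,\quad L_3(4).
\end{equation}
The last three contain $\fA_6$.  Both $L_2(8)$ and
$\Aut(L_2(7))=\operatorname{PGL}_2(\BF_7)$ contain $D_{14}$.  The group
$L_2(7)$ contains $\fS_4$, and its only nonsplit central extension by
$C_2$ is $\operatorname{SL}_2(\BF_7)$, which contains $Q_{16}$.

\begin{theorem}
\label{thm:groups}
Let $\sigma\geq2$, and let $G\leq\Aut^s(X)$ be finite and wild.  Then
$(X,G)$ is as in case \textup{(3)} or \textup{(4)} of Theorem
\ref{thm:main}.
\end{theorem}

\begin{proof}
Let $K$ be the largest normal tame subgroup of $G$, and put
$\Gamma=G/K$.  By Proposition \ref{prop:normal}(2), $\sigma\leq3$ and
$\abs K\leq2$, with $K=1$ if $\sigma=3$.  In particular, $K$ is central.

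\emph{Step 1: $\Gamma$ does not contain $D_{14}$.}
Otherwise there are $g,x\in G$ such that $g$ has order $7$,
$xgx^{-1}=g^{-1}$, and $x^2\in K$.  Let $\zeta=e^{2\pi i/7}$.  The
element $x$ interchanges the $\zeta^j$- and $\zeta^{-j}$-eigenspaces of
$g$, so $\chi(x)\leq\rk N^g=4$.  By \eqref{eq:traces}, $x$ is not an
involution.  Thus $x^2$ is a central involution, and its
$(-1)$-eigenspace $U\subset N\otimes\BQ$ has dimension $8$.  Since
$\rk N^g=4$, the characteristic polynomial of $g$ on $U$ is
$(T-1)^2\Phi_7(T)$.  The $\zeta$-eigenspace of $g$ in $U\otimes\BC$ is
therefore a line, and $w\mapsto x\bar w$ is an antilinear map of this
line with square $-1$.  This is impossible, since
$z\mapsto\lambda\bar z$ has square $\abs\lambda^2$.

\emph{Step 2: $\Gamma$ is $C_7$, $F_{21}$ or $L_2(7)$.}
Let $R$ be a minimal normal subgroup of $\Gamma$, and let $C$ be its
centralizer.  As $\Gamma$ has no nontrivial normal tame subgroup, $R$ is
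wild.  As $49\nmid\abs\Gamma$, it is simple.

If $R\cong C_7$, then by Schur--Zassenhaus $C$ is the direct product of
$R$ and a tame group.  The tame factor is normal in $\Gamma$, hence
trivial.  So $\Gamma/R$ embeds in $\Aut(R)\cong C_6$, and its order is
odd by Step 1.  This leaves $C_7$ and $F_{21}$.

If $R$ is nonabelian, then $C\cap R=1$, so $C$ is tame and hence
trivial.  Thus $R\leq\Gamma\leq\Aut(R)$, and by Theorem
\ref{thm:seven}(2) the group $R$ is in the list \eqref{eq:simple}.  It
cannot contain $\fA_6$.  Indeed, for $K=1$ this would contradict
$r(\fA_6)=3<2\sigma$ (Lemma \ref{lem:tame} and Proposition
\ref{prop:normal}(1)), and for $K\neq1$ it would give an element of
order $10$ in $G$, contrary to \eqref{eq:traces}.  Step 1 now excludes
$R=L_2(8)$ and $\Gamma=\operatorname{PGL}_2(\BF_7)$, and leaves
$\Gamma=L_2(7)$.

\emph{Step 3: conclusion.}
Since $r(Q_{16})=3<2\sigma$, the group $G$ is not
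$\operatorname{SL}_2(\BF_7)$.  The groups $C_7$ and $F_{21}$ have odd
order, so in every case $G\cong K\times\Gamma$.  If $\sigma=3$, then
$K=1$, and $\Gamma\neq L_2(7)$ because $r(\fS_4)=5<2\sigma$.
\end{proof}

\subsection{Realization}

\begin{proposition}
\label{prop:realize}
The group $C_2\times L_2(7)$ acts faithfully and symplectically on a
supersingular K3 surface with Artin invariant $2$, and $F_{21}$ does so
on one with Artin invariant $3$.
\end{proposition}

\begin{proof}
The form $u=t^7s-ts^7$ is invariant under
$\operatorname{SL}_2(\BF_7)$.  Acting on $(s,t)$ and fixing $x$ and $y$,
we obtain an action of $L_2(7)$ on $X_0$ that is faithful on the base.
It is symplectic because $L_2(7)$ is perfect.  It preserves the zero
section $O$ and the section $(0,0)$, so it commutes with $\tau$.  Put
$G_1=\langle\tau\rangle\times L_2(7)$, and let $G_2\cong F_{21}$ be the
stabilizer of $t=\infty$ in $L_2(7)$.  By Proposition \ref{prop:finite},
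$X_0$ is supersingular.  Its Artin invariant $\sigma_0$ is at most $3$,
by Proposition \ref{prop:normal}(2) with $H=1$.

Let $F\in N=\NS(X_0)$ be the fibre class.  For $c\in\BF_7$, let
$\Theta_c$ be the component of the fibre at $t=c$ that misses $O$, and
put $v=\sum_c\Theta_c$.  For $j=1,2$ define
\[
I_1=\BZ F,\qquad I_2=\BZ F+\BZ v,\qquad
N_j=\{x\in N: x\cdot I_j\subset7\BZ\}.
\]
(Sublattices such as $N_1$ are familiar from torsors under supersingular
elliptic surfaces \cite{Art74}.)  The group $G_j$ fixes $I_j$ pointwise,
so it acts faithfully on $N_j$.  We check the hypotheses of Theorem
\ref{thm:torelli}.

The map $x\mapsto(x\cdot F,x\cdot v)$ sends $O$ to $(1,0)$ and
$\Theta_0$ to $(0,-2)$, so $[N:N_j]=7^j$.  By definition
$N_j^\vee=N^\vee+\frac17I_j$.  We have $7N^\vee\subset N_j$, and also
$I_j\subset N_j$ because $F^2=F\cdot v=0$ and $v^2=-14$.  Hence
$7N_j^\vee\subset N_j$, and
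\[
A_{N_j}\cong(\BZ/7\BZ)^{2(\sigma_0+j)}.
\]
For $\gamma\in G_j$ and $y\in N_j^\vee$, the vector $\gamma y-y$ lies in
$N$, since $\gamma$ is trivial on $A_N$ and on $I_j$.  It is orthogonal
to $I_j$, so it lies in $N_j$.  Thus $G_j$ acts trivially on $A_{N_j}$.
Finally, $S_{G_j}(N_j)\subset S_{G_j}(N)$ is negative-definite and
rootless.

It follows that $G_j$ acts faithfully and symplectically on a surface
with Artin invariant $\sigma_0+j$.  For $j=2$, Proposition
\ref{prop:normal}(2) gives $\sigma_0+2\leq3$.  So $\sigma_0=1$, and the
two Artin invariants are $2$ and $3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The four cases are mutually exclusive.  If $X$ has finite height, we are
in case (1) by Proposition \ref{prop:finite}, and Lemma \ref{lem:height}
shows that both groups occur on the height-six surface $X_1$.  Case (2)
and its converse are \cite[Theorem 1.2 and Corollary 1.3]{OS24}.  If
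$\sigma\geq2$, we are in case (3) or (4) by Theorem \ref{thm:groups}.
The groups listed there are subgroups of $C_2\times L_2(7)$ and
$F_{21}$, respectively, so they occur by Proposition \ref{prop:realize}.
Lastly, any wild automorphism of a supersingular K3 surface has a power
of order $7$, and then Proposition \ref{prop:normal}(2) with $H=1$ gives
$\sigma\leq3$.
\end{proof}

\begin{thebibliography}{DK09J}

\bibitem[Art74]{Art74}
M.~Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup.
\textbf{7} (1974), 543--567.

\bibitem[AM77]{AM77}
M.~Artin and B.~Mazur, \emph{Formal groups arising from algebraic
varieties}, Ann. Sci. \'Ecole Norm. Sup. \textbf{10} (1977), 87--131.

\bibitem[AS26]{AS26}
A.~Auel and S.~Shaikh, \emph{A cyclotomic Artin--Tate formula and sphere
packing for K3 surfaces}, arXiv:2611.13468.

\bibitem[Atlas]{Atlas}
J.~H. Conway, R.~T. Curtis, S.~P. Norton, R.~A. Parker, and R.~A.
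Wilson, \emph{Atlas of finite groups}, Oxford University Press, 1985.

\bibitem[Bli14]{Bli14}
H.~F. Blichfeldt, \emph{A new principle in the geometry of numbers, with
some applications}, Trans. Amer. Math. Soc. \textbf{15} (1914),
227--235.

\bibitem[Cha13]{Cha13}
F.~Charles, \emph{The Tate conjecture for K3 surfaces over finite
fields}, Invent. Math. \textbf{194} (2013), 119--145.

\bibitem[DK01]{DK01}
I.~Dolgachev and J.~Keum, \emph{Wild $p$-cyclic actions on K3 surfaces},
J. Algebraic Geom. \textbf{10} (2001), 101--131.

\bibitem[DK09]{DK09}
I.~Dolgachev and J.~Keum, \emph{Finite groups of symplectic
automorphisms of K3 surfaces in positive characteristic}, Ann. of Math.
\textbf{169} (2009), 269--313.

\bibitem[DK09J]{DK09J}
I.~Dolgachev and J.~Keum, \emph{K3 surfaces with a symplectic
automorphism of order $11$}, J. Eur. Math. Soc. \textbf{11} (2009),
799--818.

\bibitem[HM16]{HM16}
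G.~H\"ohn and G.~Mason, \emph{The 290 fixed-point sublattices of the
Leech lattice}, J. Algebra \textbf{448} (2016), 618--637.

\bibitem[Ill79]{Ill79}
L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline},
Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979), 501--661.

\bibitem[Jan17]{Jan17}
J.~Jang, \emph{A lifting of an automorphism of a K3 surface over odd
characteristic}, Int. Math. Res. Not. (2017); arXiv:1407.5708.

\bibitem[Keu16]{Keu16}
J.~Keum, \emph{Orders of automorphisms of K3 surfaces}, Adv. Math.
\textbf{303} (2016), 39--87.

\bibitem[Muk88]{Muk88}
S.~Mukai, \emph{Finite groups of automorphisms of K3 surfaces and the
Mathieu group}, Invent. Math. \textbf{94} (1988), 183--221.

\bibitem[Nuk26]{Nuk26}
H.~Nukui, \emph{Classification of finite symplectic automorphism groups
of K3 surfaces in characteristic $5$}, arXiv:2612.51070.

\bibitem[Ogu83]{Ogu83}
A.~Ogus, \emph{A crystalline Torelli theorem for supersingular K3
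surfaces}, Arithmetic and geometry II, Progr. Math. \textbf{36},
Birkh\"auser, 1983, 361--394.

\bibitem[OS24]{OS24}
H.~Ohashi and M.~Sch\"utt, \emph{Finite symplectic automorphism groups
of supersingular K3 surfaces}, arXiv:2405.06341.

\bibitem[RS81]{RS81}
A.~N. Rudakov and I.~R. Shafarevich, \emph{Surfaces of type K3 over
fields of finite characteristic}, Current problems in mathematics
\textbf{18} (1981), 115--207.

\bibitem[WZ24]{WZ24}
B.~Wang and Z.~Zheng, \emph{Finite groups of symplectic automorphisms of
supersingular K3 surfaces in odd characteristics}, arXiv:2406.14499.

\bibitem[WZ26]{WZ26}
B.~Wang and Z.~Zheng, \emph{Finite symplectic automorphism groups of K3
surfaces in characteristic seven}, arXiv:2610.25251.

\end{thebibliography}

\end{document}
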